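\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\Mode}{\operatorname{Mode}}
\newcommand{\GIG}{\operatorname{GIG}}

\title{A short proof of the median bounds for the generalized hyperbolic and related distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems with which Gaunt and Ouimet settled the five median conjectures of Gaunt and Merkle. The main step is to show that, for a generalized inverse Gaussian variable $W$ and an independent standard normal variable $N$, the median of $W+s\sqrt{W}N$ moves monotonically from $\Med(W)$ to $\EE[W^{1/2}]/\EE[W^{-1/2}]$ as $s$ runs from $0$ to $\infty$. This one lemma replaces three separate arguments, for gamma differences, for the limiting variance-gamma median and for the generalized hyperbolic distribution. Gamma sums are handled by a single integration by parts. We recover all the strict inequalities, the optimal constants and the mode-median-mean ordering.
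\end{abstract}

\section{Introduction}

\subsection{The three families of distributions}

The generalized hyperbolic (GH) distribution of Barndorff-Nielsen \cite{b77} is most easily described as a mixture of normal laws. Let $\gamma>0$, and suppose either that $\delta>0$ and $\lambda\in\R$, or that $\delta=0$ and $\lambda>0$. The generalized inverse Gaussian law $\GIG(\lambda,\delta,\gamma)$ has density proportional to
\begin{equation}\label{eq:gig}
w^{\lambda-1}\exp\left(-\frac{\gamma^2w+\delta^2/w}{2}\right),\qquad w>0.
\end{equation}
For $\delta=0$ this is $\Gamma(\lambda,\gamma^2/2)$, the gamma law with shape $\lambda$ and rate $\gamma^2/2$. Given independent $W\sim\GIG(\lambda,\delta,\gamma)$ and $N\sim\mathcal{N}(0,1)$, put
\begin{equation}\label{eq:T}
T_s:=W+s\sqrt{W}N,\qquad M(s):=\Med(T_s),\qquad s\geq0.
\end{equation}
For $\beta>0$ and $\alpha=\sqrt{\beta^2+\gamma^2}$, we then have (see \cite{bks82})
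\begin{equation}\label{eq:GH}
X:=\beta T_{1/\beta}=\beta W+\sqrt{W}N\sim\mathrm{GH}(\lambda,\alpha,\beta,\delta,0).
\end{equation}
A shift gives other values of the location parameter, and a reflection gives $\beta<0$.

The variance-gamma (VG) law $\mathrm{VG}(r,\theta,\sigma,0)$ is the case $\delta=0$, written in the parameters $r=2\lambda$, $\theta=\beta/\gamma^2$ and $\sigma=1/\gamma$. After rescaling $W$, it is the law of
\begin{equation}\label{eq:VG}
V_{r,\theta,\sigma}:=\theta T_{\sigma/\theta},\qquad\text{where } W\sim\GIG(r/2,0,1)=\Gamma(r/2,1/2).
\end{equation}

For the third family, take independent $X_1,X_2\sim\Gamma(r,1)$ and put
\begin{equation}\label{eq:Z}
Z_\alpha:=\alpha X_1+(2-\alpha)X_2,\qquad\alpha\in\R.
\end{equation}
The McKay Type I law with parameters $m>-1/2$, $c>1$ and $b>0$ has density proportional to $x^me^{-cx/b}I_m(x/b)$ on $(0,\infty)$. Here and below, $I_\nu$ and $K_\nu$ are the modified Bessel functions. By \cite[Theorem~3]{ha04}, this is the law of
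\begin{equation}\label{eq:McKay}
Z_{m,c,\phi}:=\phi Z_{1+1/c},\qquad\text{where } r=m+1/2,\quad\phi=bc/(c^2-1).
\end{equation}

\subsection{The median conjectures and their first proof}

Gaunt and Merkle \cite{gm21} bounded the modes of these three families and left five conjectures about medians. Their Conjectures 3.2 and 3.3 concern the monotonicity of $\Med(Z_\alpha)$ for gamma sums ($0<\alpha<2$) and gamma differences ($\alpha>2$). Conjectures 3.5, 3.6 and 3.7 propose bounds for the VG, McKay Type I and GH medians.

Gaunt and Ouimet \cite{go26} proved all five, in strengthened form. Their proof, the only one we know of, has four parts. For sums, they combine a Schur-convexity theorem of Bock, Diaconis, Huffer and Perlman \cite{bdhp87} with a reflection inequality for the gamma distribution function. For differences, they differentiate the median implicitly, and find the sign of the derivative from a sign-change argument and a monotonicity property of the normal distribution function. The limit of the VG median as $\sigma\to\infty$ is obtained by asymptotic estimates in the three cases $r>1$, $r=1$ and $r<1$. Finally, the GH bounds come from a Bessel formula for a derivative of the distribution function, together with inequalities for $K_{\nu+1}/K_\nu$ from \cite{ln10,rs16,s11}.

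\subsection{Our contribution and outline of the paper}

We replace the last three parts by one statement about $M(s)$, Lemma~\ref{lem:mixture}. The simplification comes from conditioning on $N$, where \cite{go26} conditions on $W$. Up to a positive factor, $\PP(T_s\leq x)-1/2$ becomes the integral of a bounded function, free of $s$, against $e^{-t^2/(2s^2)}$. That function changes sign at most once for every law \eqref{eq:gig}. Two values of $s$ can therefore be compared directly, and the limit $s\to\infty$ is a matter of monotone convergence. For sums, we prove the required comparison by one integration by parts, and the reflection inequality turns out to be unnecessary. No result of \cite{go26} or \cite{bdhp87}, and no inequality for Bessel functions, is assumed.

Several ingredients have earlier sources. The logarithmic substitution in Lemma~\ref{lem:mixture}, and the use of the single sign change that it reveals, appear for gamma $W$ in \cite[Section~4.2]{go26}. The comparison \eqref{eq:compare} is the simplest case of the variation diminishing principle \cite{k68}, and comparing opposite tails is a classical way of locating a median \cite{v79}. For sums, the overall strategy was proposed in \cite{gm21}, the statement of Lemma~\ref{lem:sum} goes back to \cite[Theorem~1]{bdhp87}, and the beta-gamma coordinates are those of \cite[Section~4.1]{go26}. Lemma~\ref{lem:moments} is a known pair of Bessel inequalities \cite{ln10,rs16} written in terms of moments, and its proof is the Tur\'an-type argument of Laforgia and Natalini \cite{ln10}.

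Section~\ref{sec:results} lists the results. Section~\ref{sec:aux} contains the three lemmas, and Section~\ref{sec:proofs} derives the results from them.

\section{Main results}\label{sec:results}

The theorems and corollaries in this section are due to Gaunt and Ouimet \cite[Section~2]{go26}. The first joins their Theorems 2.1 and 2.2 and includes the endpoints.

\begin{theorem}[Conjectures 3.2 and 3.3 of \cite{gm21}]\label{thm:gamma}
For every $r>0$, the function $\alpha\mapsto\Med(Z_\alpha)$ is symmetric about $\alpha=1$, strictly increasing on $(-\infty,1]$ and strictly decreasing on $[1,\infty)$.
\end{theorem}

The next two results compare the VG and McKay Type I medians with the median $\nu(k)$ of $\Gamma(k,1)$. As in \cite{go26}, we make the comparisons explicit by quoting the bounds
\begin{align}
k2^{-1/k}&<\nu(k)<ke^{-1/(3k)}, && k>0,\label{eq:nu1}\\
k-1/3&<\nu(k)\leq k-1+\log2, && k\geq1,\label{eq:nu2}
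\end{align}
from \cite{bp06} and \cite{gm21}, respectively. The three theorems do not depend on these bounds.

\begin{corollary}[Conjecture 3.5 of \cite{gm21}]\label{cor:VG}
Fix $r,\theta>0$. Then $\Med(V_{r,\theta,\sigma})$ is strictly decreasing in $\sigma>0$ and tends to $0\vee(r-1)\theta$ as $\sigma\to\infty$. For every $\sigma>0$,
\[
0\vee(r-1)\theta<\Med(V_{r,\theta,\sigma})<2\theta\nu(r/2)<r\theta e^{-2/(3r)}<\left(r-\frac23+\frac{2}{9r}\right)\theta.
\]
If $r\geq2$, then also $\Med(V_{r,\theta,\sigma})<(r-2+2\log2)\theta$.
\end{corollary}

\begin{corollary}[Conjecture 3.6 of \cite{gm21}]\label{cor:McKay}
Fix $m>-1/2$ and $\phi>0$, and write $n=2m+1$. Then $\Med(Z_{m,c,\phi})$ is strictly increasing in $c>1$ and lies strictly between $2\phi\nu(n/2)$ and $\phi\nu(n)$. Hence
\[
n-2\log2<n4^{-1/n}<\frac{\Med(Z_{m,c,\phi})}{\phi}<ne^{-1/(3n)}<n-\frac13+\frac{1}{18n}.
\]
If $m\geq1/2$, then also $(2m+1/3)\phi<\Med(Z_{m,c,\phi})<(2m+\log2)\phi$.
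\end{corollary}

For the GH results, let $X\sim\mathrm{GH}(\lambda,\alpha,\beta,\delta,0)$ with $\alpha>\beta>0$ and $\gamma=\sqrt{\alpha^2-\beta^2}$, and write
\[
u_c:=\frac{\beta}{\gamma^2}\left[\lambda-c+\sqrt{(\lambda-c)^2+\delta^2\gamma^2}\right],\qquad c\in\R.
\]

\begin{theorem}[Conjecture 3.7 of \cite{gm21}, as extended in \cite{go26}]\label{thm:lower}
If $\delta>0$ and $\lambda\in\R$, or if $\delta=0$ and $\lambda>1/2$, then $\Med(X)>u_{1/2}$.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $\delta>0$ and $\lambda\in\R$, then $\Med(X)<u_{-1/2}$, and $u_0-\Med(X)$ is positive, zero or negative according as $\lambda$ is.

Both constants are optimal. The bound $\Med(X)<u_c$ holds for all $\lambda\in\R$, $\delta>0$ and $\alpha>\beta>0$ only if $c\leq-1/2$. For any fixed $\lambda>0$, and so also on the range $\lambda\geq1$, it holds for all $\delta>0$ and $\alpha>\beta>0$ only if $c\leq0$.
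\end{theorem}

\begin{remark}
Lemma~\ref{lem:mixture} gives more than these bounds. With $\lambda$, $\delta>0$ and $\gamma$ fixed, $\Med(X)/\beta$ is strictly increasing in $\beta$ if $\lambda>0$, and strictly decreasing if $\lambda<0$. In both cases it lies strictly between $(\delta/\gamma)K_{\lambda+1/2}(\delta\gamma)/K_{\lambda-1/2}(\delta\gamma)$ and $\Med(W)$.
\end{remark}

\begin{corollary}\label{cor:mmm}
The strict ordering $\text{mode}<\text{median}<\text{mean}$ holds for every VG law with $\theta>0$, every McKay Type I law, and every GH law with $\alpha>\beta>0$ and $\delta>0$.
\end{corollary}

\section{Auxiliary results}\label{sec:aux}

For $W\sim\GIG(\lambda,\delta,\gamma)$, define
\[
h(x):=\frac12\left(\gamma^2x-\frac{\delta^2}{x}\right),\quad x>0,\qquad\qquad \ell:=\frac{\EE[W^{1/2}]}{\EE[W^{-1/2}]},
\]
with $\ell=0$ if the denominator is infinite. The function $h$ is strictly increasing. When $\delta=0$, the gamma integral gives
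\begin{equation}\label{eq:ell}
\ell=0\vee\frac{2\lambda-1}{\gamma^2}.
\end{equation}

\begin{lemma}[Medians of normal mixtures]\label{lem:mixture}
The median $M(s)$ in \eqref{eq:T} is positive and has the following properties.
\begin{itemize}
\item[(a)] For each $s\geq0$ there is $\kappa\in(0,1)$ such that $h(M(s))=\kappa\lambda$.
\item[(b)] On $[0,\infty)$, $M$ is strictly decreasing if $\lambda>0$ and strictly increasing if $\lambda<0$.
\item[(c)] $M(s)\to\ell$ as $s\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The distribution function of $T_s$ is continuous and strictly increasing on $[0,\infty)$, and $\PP(T_s\leq0)=\PP(sN\leq-\sqrt W)<1/2$. Thus $M(s)>0$. For $x>0$, put
\[
Y:=\frac{x-W}{\sqrt W},\qquad D_x(t):=\PP(Y>t)-\PP(Y<-t),\quad t\geq0.
\]
Since $\{T_s\leq x\}=\{sN\leq Y\}$, conditioning on $|N|$ gives $2\PP(T_s\leq x)-1=\EE[D_x(s|N|)]$. Hence $D_x(0)$ has the sign of $x-M(0)$ and, for $s>0$,
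\begin{equation}\label{eq:J}
J_x(s):=\int_0^\infty D_x(t)e^{-t^2/(2s^2)}\,\rd t\quad\text{has the sign of}\quad x-M(s).
\end{equation}

To find the shape of $D_x$, write $Y=2\sqrt x\sinh(U/2)$ with $U:=\log(x/W)$. By \eqref{eq:gig}, $U$ has density
\[
p(u)=C\exp\left(h(x)\sinh u-\lambda u-\tfrac12(\gamma^2x+\delta^2/x)\cosh u\right),\qquad u\in\R.
\]
For $u>0$ and $t=2\sqrt x\sinh(u/2)$, we have $D_x(t)=\int_u^\infty(p(v)-p(-v))\,\rd v$. Since $p(-u)/p(u)=\exp(2\lambda u-2h(x)\sinh u)$, it follows that
\begin{equation}\label{eq:shape}
D_x'(t)\quad\text{has the sign of}\quad\lambda-h(x)\frac{\sinh u}{u}.
\end{equation}
Note that $\sinh(u)/u$ increases strictly from $1$ to $\infty$, and that $D_x(t)\to0$ as $t\to\infty$.

(a) Take $x=M(s)$, so that $\EE[D_x(s|N|)]=0$. If $D_x'$ had no zero in $(0,\infty)$, then $D_x$ would be strictly monotone with limit $0$. It would then be everywhere positive or everywhere negative on $[0,\infty)$, which is impossible. By \eqref{eq:shape}, $h(x)=\lambda u/\sinh u$ for some $u>0$.

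(b) Let $\lambda>0$, $s>0$ and $x=M(s)$. Then $h(x)>0$ by (a), so \eqref{eq:shape} shows that $D_x$ first increases strictly and then decreases strictly to $0$. Because $J_x(s)=0$, it must take a negative value. So there is $t_0>0$ with $D_x<0$ on $[0,t_0)$ and $D_x>0$ on $(t_0,\infty)$. From $D_x(0)<0$ we get $M(s)<M(0)$. For $s'>s$, the ratio $\rho(t):=e^{-t^2/(2s'^2)}/e^{-t^2/(2s^2)}$ is strictly increasing in $t\geq0$, and therefore
\begin{equation}\label{eq:compare}
J_x(s')=J_x(s')-\rho(t_0)J_x(s)=\int_0^\infty D_x(t)\bigl(\rho(t)-\rho(t_0)\bigr)e^{-t^2/(2s^2)}\,\rd t>0.
\end{equation}
By \eqref{eq:J}, $M(s')<M(s)$. If $\lambda<0$, then $h(x)<0$ and the same argument applies to $-D_x$, which reverses the conclusions.

(c) Fix $x>0$. We have $\EE[Y^-]\leq\EE[W^{1/2}]<\infty$, so monotone convergence, applied to each of the two terms of $D_x$, gives
\[
\lim_{s\to\infty}J_x(s)=\EE[Y^+]-\EE[Y^-]=x\,\EE[W^{-1/2}]-\EE[W^{1/2}]\in(-\infty,\infty].
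\]
This limit is positive if $x>\ell$ and negative if $x<\ell$. By \eqref{eq:J}, for all large $s$ we have $0<M(s)<x$ in the first case and $M(s)>x$ in the second.
\end{proof}

The second lemma deals with gamma sums.

\begin{lemma}\label{lem:sum}
If $0<x\leq2r$, then $F(a):=\PP(Z_{1+a}\leq x)$ is strictly increasing on $[0,1]$.
\end{lemma}

\begin{proof}
The variables $S:=X_1+X_2\sim\Gamma(2r,1)$ and $B:=(X_1-X_2)/S$ are independent, and $B$ has density proportional to $(1-v^2)^{r-1}$ on $(-1,1)$. As $Z_{1+a}=S(1+aB)$, we have $F(a)=\EE[G(x/(1+aB))]$, where $G$ is the distribution function of $S$. In particular, $F$ is continuous on $[0,1]$. For $0<a<1$, the variable $1+aB$ is bounded away from zero, and differentiation under the expectation gives
\[
F'(a)=-C\int_{-1}^1v\,\omega(v)\,\rd v,\qquad\omega(v):=\frac{(1-v^2)^{r-1}}{(1+av)^{2r+1}}\,e^{-x/(1+av)},
\]
with $C>0$. The function $Q(v):=(1-v^2)(1+av)\omega(v)$ tends to $0$ at $v=\pm1$. Using $x\leq2r$ and $1-v^2<(1-av)(1+av)$, we find for $0<|v|<1$ that
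\[
\frac{Q'(v)}{\omega(v)}=ax\,\frac{1-v^2}{1+av}-2r(v+a)<2ra(1-av)-2r(v+a)=-2r(1+a^2)v.
\]
Multiply by $\omega(v)$ and integrate over $(-1,1)$. The left side gives $0$, so $F'(a)>0$.
\end{proof}

The last lemma locates $\ell$ and $\EE[W]$ when $\delta>0$.

\begin{lemma}\label{lem:moments}
Let $\delta>0$. Then $R_p:=\EE[W^{p+1}]/\EE[W^p]$ is strictly increasing in $p\in\R$, and
\[
\lambda+p<h(R_p)<\lambda+p+1.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, $p\mapsto\log\EE[W^p]$ is strictly convex, which gives the first claim. The derivative of $w^{\lambda+p}e^{-(\gamma^2w+\delta^2/w)/2}$ has integral zero over $(0,\infty)$. After division by $\EE[W^p]$, this says that
\[
\lambda+p=\frac12\left(\gamma^2R_p-\frac{\delta^2}{R_{p-1}}\right).
\]
Since $R_{p-1}<R_p$, we obtain $h(R_{p-1})<\lambda+p<h(R_p)$ for every $p$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

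\subsection{Proof of Theorem~\ref{thm:gamma}}

Exchanging $X_1$ and $X_2$ gives the symmetry, so it suffices to consider $[1,2]$ and $[2,\infty)$.

The median of $Z_1\sim\Gamma(2r,1)$ is less than $2r$; this classical fact is Lemma~\ref{lem:mixture}(a) with $s=0$ and $(\lambda,\delta,\gamma)=(2r,0,\sqrt2)$. Let $1\leq\alpha<\alpha'\leq2$. Lemma~\ref{lem:sum} gives $\PP(Z_\alpha\leq2r)\geq\PP(Z_1\leq2r)>1/2$, so $x:=\Med(Z_\alpha)$ lies in $(0,2r)$. The same lemma at this $x$ gives $\PP(Z_{\alpha'}\leq x)>1/2$. Since $Z_{\alpha'}$ has no atoms, $\Med(Z_{\alpha'})<\Med(Z_\alpha)$.

For $\alpha\geq2$, take $s=\sqrt{\alpha(\alpha-2)}$ and $W\sim\GIG(r,0,1)=\Gamma(r,1/2)$. For $t\in\R$,
\[
\EE[e^{itT_s}]=\EE[e^{(it-s^2t^2/2)W}]=(1-2it+s^2t^2)^{-r}=(1-i\alpha t)^{-r}(1-i(2-\alpha)t)^{-r}=\EE[e^{itZ_\alpha}].
\]
Thus $\Med(Z_\alpha)=M(\sqrt{\alpha(\alpha-2)})$, which is strictly decreasing by Lemma~\ref{lem:mixture}(b).\qed

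\subsection{Proofs of Corollaries~\ref{cor:VG} and~\ref{cor:McKay}}

By \eqref{eq:VG}, $\Med(V_{r,\theta,\sigma})=\theta M(\sigma/\theta)$. By Lemma~\ref{lem:mixture} and \eqref{eq:ell}, this function $M$ decreases strictly from $M(0)=2\nu(r/2)$ to the limit $\ell=0\vee(r-1)$.

By \eqref{eq:McKay} and Theorem~\ref{thm:gamma}, $\Med(Z_{m,c,\phi})/\phi=\Med(Z_{1+1/c})$ is strictly increasing in $c$, greater than $\Med(Z_2)=2\nu(n/2)$ and less than $\Med(Z_1)=\nu(n)$.

For the explicit bounds in both corollaries, insert \eqref{eq:nu1} and \eqref{eq:nu2}, and use $1-y<e^{-y}<1-y+y^2/2$ for $y>0$.\qed

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:upper}}

By \eqref{eq:GH}, $\Med(X)=\beta x$ with $x:=M(1/\beta)$. If $\delta=0$ and $\lambda>1/2$, then Lemma~\ref{lem:mixture} and \eqref{eq:ell} give $\beta x>\beta\ell=u_{1/2}$.

Let $\delta>0$. Then $u_c/\beta$ is the positive solution of $h(y)=\lambda-c$, so
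\begin{equation}\label{eq:uc}
u_c-\Med(X)\quad\text{has the sign of}\quad\lambda-c-h(x).
\end{equation}
Since $\ell=R_{-1/2}$, Lemma~\ref{lem:moments} gives $|h(\ell)-\lambda|<1/2$. Together with Lemma~\ref{lem:mixture}, this yields
\begin{equation}\label{eq:chain}
\begin{cases}
\lambda-1/2<h(\ell)<h(x)<\lambda,&\lambda>0,\\
h(x)=0,&\lambda=0,\\
\lambda<h(x)<h(\ell)<\lambda+1/2,&\lambda<0.
\end{cases}
\end{equation}
In view of \eqref{eq:uc}, all the asserted comparisons with $u_{1/2}$, $u_0$ and $u_{-1/2}$ follow.

For optimality, we use the same limiting regimes as \cite[Section~4.6]{go26}. Take $\gamma=1$. If $\Med(X)<u_c$ for all $\beta>0$, then letting $\beta\downarrow0$ in \eqref{eq:uc} gives $c\leq\lambda-h(\ell)$, by Lemma~\ref{lem:mixture}(c). The integral of \eqref{eq:gig} is $2\delta^\lambda K_\lambda(\delta)$, so $\ell=\delta K_{\lambda+1/2}(\delta)/K_{\lambda-1/2}(\delta)$. We use the standard formulas \cite[Chap.~10]{nist}
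\[
\frac{K_{-1/2}(\delta)}{K_{-3/2}(\delta)}=\frac{\delta}{1+\delta},\qquad\qquad\frac{K_{\lambda+1/2}(\delta)}{K_{\lambda-1/2}(\delta)}=1+\frac{\lambda}{\delta}+O(\delta^{-2})\quad\text{as }\delta\to\infty.
\]
For $\lambda=-1$, the first gives $\ell=\delta^2/(1+\delta)$. Hence $h(\ell)\to-1/2$ as $\delta\downarrow0$, which forces $c\leq-1/2$. For any fixed $\lambda$, the second gives $\ell=\delta+\lambda+O(1/\delta)$. Hence $h(\ell)\to\lambda$ as $\delta\to\infty$, which forces $c\leq0$.\qed

\subsection{Proof of Corollary~\ref{cor:mmm}}

The VG and McKay Type I means are $r\theta$ and $n\phi$, where $n=2m+1$. They exceed the medians by Corollaries~\ref{cor:VG} and~\ref{cor:McKay}. The GH mean is $\beta R_0$. By \eqref{eq:chain} and Lemma~\ref{lem:moments}, the number $x=\Med(X)/\beta$ satisfies $h(x)\leq\lambda<h(R_0)$ if $\lambda\geq0$, and $x<R_{-1/2}<R_0$ if $\lambda<0$. In both cases $\Med(X)<\EE[X]$.

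For the modes we quote, as \cite{go26} does, the bounds of \cite[Theorem~2.1, Corollary~2.6 and Theorem~2.9]{gm21}:
\[
\Mode(X)<u_{1/2},\qquad\Mode(V_{r,\theta,\sigma})\leq0\vee(r-2)\theta,\qquad\Mode(Z_{m,c,\phi})\leq0\vee(n-1)\phi.
\]
The lower bounds of Section~\ref{sec:results} put each median above the corresponding right side at once, except for the McKay Type I law with $1<n<2$. In that case $2/n-1>0$, and
\[
\frac{\Med(Z_{m,c,\phi})}{\phi}>n4^{-1/n}=\frac n2\,2^{-(2/n-1)}>\frac n2\,e^{-(2/n-1)}>\frac n2\left(2-\frac2n\right)=n-1.
\]
This settles the remaining case.\qed

\end{document}
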